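\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{topic}[1]
  {\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma.\ #1}\ }
  {\par\medskip}

\newcommand{\PrSh}{\mathbf{Pr}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Db}{\Delta^{\mathsf{b}}}
\newcommand{\ABC}{\mathbf{ABC}}
\newcommand{\twoSeg}{\PrSh^{\textup{2-Seg}}(\Delta)}
\newcommand{\upSeg}{\PrSh^{\textup{up\,2-Seg}}(\Delta\times[1])}
\newcommand{\BOORS}{\PrSh^{\mathrm{BOORS}}(\Sigma)}
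\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sq}[1]{\langle #1\rangle}

\title{Pointed rectangles and a short proof of the abacus and\\
Bergner--Osorno--Ozornova--Rovelli--Scheimbauer equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kock and Mikhail proved a chain of equivalences that links maps of
  $2$-Segal spaces, abacus bicomodule configurations, and the augmented stable
  double Segal spaces of Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer.
  We give a short, self-contained proof of the whole chain. The main step is
  to write the generalized Waldhausen construction as a pointed Artin--Mazur
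  codiagonal. In each degree it is then the limit of a finite zigzag, and
  every arrow of the zigzag is a base change of a map that the augmentation
  axiom declares invertible. The proof also shows that the double Segal
  condition follows from stability and the augmentation axiom, when these are
  imposed in all degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

\begin{topic}{$2$-Segal spaces and the Waldhausen construction.}
  Waldhausen's $S_\bullet$-construction is a basic source of the $2$-Segal
  spaces of Dyckerhoff and Kapranov~\cite{DK}, also known as decomposition
  spaces~\cite{GKT}. Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer
  (BOORS) enlarged its domain so that it becomes an equivalence, first for
  sets~\cite{BOORS1} and then for spaces and other model
  categories~\cite{BOORS2}; see~\cite{Rovelli} for a survey. The input is a
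  stable double Segal space $A$ with a map $A_{-1}\to A_{0,0}$ that specifies
  zero objects. BOORS call this map an augmentation. Following~\cite{KM}, we
  call it a \emph{pointing}. Such an $A$ is a presheaf on a category $\Sigma$,
  and ordinal sum gives a functor $\pp:\Sigma\to\Delta$. Restriction $\pp^*$
  is the total decalage, and its right adjoint $\pp_*$ is the generalized
  $S_\bullet$-construction.
\end{topic}

\begin{topic}{Bicomodules and abacus maps.}
  Stable double Segal spaces also occur in Carlier's work on incidence
  bicomodules~\cite{Carlier1,Carlier2}. There they have an extra row and an
  extra column, and often carry \emph{abacus maps} $B_{i+1,j}\to B_{i,j+1}$,
  which make them presheaves on a category $\DD$. Kock and Mikhail~\cite{KM}
  connected the two theories through functors
  \[
    \Delta\times[1]\xrightarrow{\ \qq\ }\DD\xleftarrow{\ \jj\ }\Sigma .
  \]
  We collect their main results (\cite[4.1.6, 4.2.7, 4.4.2, 5.3.1, 5.3.2,
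  5.4.2]{KM}) in one statement. All its terms are defined in the body of this
  paper.
\end{topic}

\begin{maintheorem}[Kock--Mikhail]
  The following functors are equivalences of $\infty$-categories.
  \begin{enumerate}
  \item[\textup{(1)}] $\qq_*:\PrSh(\Delta\times[1])\to\PrSh^\star(\DD)$, from
    simplicial maps to $\DD$-presheaves whose abacus maps are cartesian.
  \item[\textup{(2)}] Its restriction $\upSeg\to\ABC^\star$, from relatively
    upper $2$-Segal maps between $2$-Segal spaces to abacus bicomodule
    configurations whose abacus maps are cartesian.
  \item[\textup{(3)}] Its further restriction $\twoSeg\to\ABC^\simeq$,
    $Y\mapsto\qq_*(\id_Y)$, from $2$-Segal spaces to abacus bicomodule
    configurations whose abacus maps are invertible.
  \item[\textup{(4)}] $\jj^*:\ABC^\simeq\to\BOORS$, where the target consists
    of the stable double Segal $\Sigma$-presheaves satisfying both pointing
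    axioms. The composite of \textup{(3)} and \textup{(4)} is the BOORS
    equivalence $\pp^*$.
  \item[\textup{(5)}] Restriction along $\Sigma\to\DD_{i\ge0}$, from upper
    stable presheaves with Segal rows to upper stable presheaves with Segal
    rows that satisfy the horizontal pointing axiom.
  \end{enumerate}
\end{maintheorem}

\subsection{Contributions of this paper}

We give a new proof of the Main Theorem, including the BOORS equivalence. It
assumes only general facts about presheaves, Kan extensions, and pullbacks.

\begin{topic}{Pointed rectangles (\S\ref{sec:sigma}).}
  The substantial parts are (4) and (5), and one formula proves both. Think of
  a point of $A_{i,j}$ as a rectangular grid, and let
  $P_{i,j}=A_{i,j}\times_{A_{0,0}}A_{-1}$ be the space of grids with a zero
  object in the lower left corner. For every $\Sigma$-presheaf $A$ we have
  \begin{equation}\label{eq:intro}
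    (\pp_*A)_n\simeq\lim\bigl(
    P_{0,n}\xrightarrow{h}A_{0,n-1}\xleftarrow{v}P_{1,n-1}\xrightarrow{h}
    \cdots\xrightarrow{h}A_{n-1,0}\xleftarrow{v}P_{n,0}\bigr),
  \end{equation}
  because a staircase is the union of its maximal rectangles. Here $h$ removes
  the first column of a grid and $v$ removes the last row. Stability and the
  pointing axioms make every $h$ and $v$ invertible. The projections from the
  limit to the terms $A_{i,j}$ are then invertible, and these projections are
  the components of the counit of $\pp^*\dashv\pp_*$. This leads to (4). The
  same argument with an initial part of the zigzag, using only the maps $h$,
  gives (5).

  For comparison, the proof of (4) in~\cite{KM} first identifies pointings
  with rigid coalgebras for the decalage comonad, and lifts the coalgebra
  structure from row to row. It then builds a $\DD$-presheaf, using generators
  and relations for $\DD$, geometric realization, and descent. A double
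  induction shows that the abacus maps are invertible, and further arguments
  give fullness and faithfulness. None of these steps is needed here. Our
  inverse functors are composites of Kan extensions and restrictions, so no
  coherence data have to be constructed.
\end{topic}

\begin{topic}{Comparison with the total decalage
  (\S\S\ref{sec:abacus}--\ref{sec:maps}).}
  Every $\DD$-presheaf has a canonical map $\phi$ to the total decalage of its
  augmentation row. Part (1) describes when $\phi$ is cartesian along rows,
  and part (3) concerns the case where $\phi$ is invertible. For part (2), we
  transfer the bicomodule axioms along $\phi$.
\end{topic}

\begin{topic}{Relation to earlier work.}
  The adjunction $\pp^*\dashv\pp_*$, and the plan of studying it through the
  staircases $\pp^*\Delta^n$, are due to BOORS~\cite{BOORS2}. They filter the
  staircases in a model category localized at the Segal, stability, and
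  pointing conditions. Raptis and Steimle~\cite[\S3.1]{RS} decompose unpointed
  staircases into unit squares, up to double Segal equivalence.
  Formula~\eqref{eq:intro} requires no localization. Without the pointings it
  is the classical formula for the codiagonal of Artin and Mazur~\cite{AM};
  see Stevenson~\cite[\S3]{Stevenson}. Our contribution is to insert the
  pointings and to observe that the zigzag then consists of equivalences.

  The two lemmas of \S\ref{ssec:split} come from \cite[2.3.1, 2.4.3,
  2.5.3]{KM}. They use a retract argument of the kind by which Feller, Garner,
  Kock, Proulx, and Weber~\cite{FGKPW} showed that $2$-Segal spaces are
  unital. The formula for $\qq_*$ comes from~\cite{Carlier1,KM}, and our proof
  of (1) is a condensed form of the one in~\cite{KM}. We prove all of these in
  full. The appendix contains four standard facts, also with proofs.
\end{topic}

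\section{Deletion squares and splittings}\label{sec:simplicial}

This section fixes a notation for the pullback conditions that occur in the
paper. It then proves the lemma from which we will obtain the pointing axioms.

\subsection{Deletion squares}

We write $\PrSh(\mathcal C)$ for the $\infty$-category of presheaves of spaces
on $\mathcal C$. Subcategories defined by conditions on objects are full. A
map of presheaves is \emph{cartesian on} an arrow of $\mathcal C$ if its
naturality square at that arrow is a pullback. It is \emph{cartesian} if this
holds for all arrows.

We regard $\Delta$ as the category of nonempty finite linear orders, and write
ordinal sum as juxtaposition. The letters $I,J,K,L,M$ stand for finite linear
orders, possibly empty, and lower-case letters stand for single elements.
Given a word with some letters underlined and others overlined, angle brackets
denote the \emph{deletion square}: it deletes the underlined letters in one
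direction and the overlined letters in the other. For example, for a
simplicial space $X$,
\[
  X\sq{\un K a\ov L}\qquad\text{denotes}\qquad
  \begin{tikzcd}[sep=small]
    X(KaL)\ar[r]\ar[d] & X(Ka)\ar[d]\\
    X(aL)\ar[r] & X(a).
  \end{tikzcd}
\]

\begin{definition}\label{def:segal}
  A simplicial space $X$ is \emph{Segal} if all the squares
  $X\sq{\un K a\ov L}$ are pullbacks. It is \emph{$2$-Segal} if both decalages
  $\Dec_\top X=X(-\,b)$ and $\Dec_\bot X=X(a\,-)$ are Segal, that is, if all
  the squares
  \[
    X\sq{\un K a\ov L b}\qquad\text{and}\qquad X\sq{a\un K b\ov L}
  \]
  are pullbacks. A simplicial map is \emph{culf} if it is cartesian on the
  arrows of $\Delta$ that preserve both endpoints. A simplicial map $X\to Y$
  is \emph{relatively upper $2$-Segal} if $X\times_Y\Dec_\top Y$ is Segal.
\end{definition}

\subsection{Bottom splittings}\label{ssec:split}

Let $\Db$ be the category of nonempty finite linear orders and monotone maps
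that preserve the bottom element. We write its objects as $cJ$.

\begin{lemma}\label{lem:retract}
  If a map of $\Db$-presheaves is cartesian on all the inclusions $cx\to cxJ$,
  then it is cartesian.
\end{lemma}

\begin{proof}
  The arrow $c\to cJ$ is a retract of $cx\to cxJ$, the retraction sending $x$
  to $c$. So the map is cartesian on every arrow out of the initial object
  $c$, and hence on every arrow (Fact~\ref{fact:prism}(d),(a)).
\end{proof}

For $U\in\PrSh(\Db)$, let $\gamma:U(cJ)\to U(cxJ)$ be induced by sending $x$
to $c$, and let $\varepsilon:U(cxJ)\to U(cJ)$ be deletion of $x$. Then
$\varepsilon\gamma=\id$, naturally in $J$.

\begin{lemma}\label{lem:unital}
  Let $U\in\PrSh(\Db)$, and suppose that the simplicial space $J\mapsto U(cJ)$
  is Segal. Then for every $J$ the composite
  \[
    U(c)\times_{U(cx)}U(cxJ)\longrightarrow U(cxJ)
    \xrightarrow{\ \varepsilon\ }U(cJ)
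  \]
  is an equivalence.
\end{lemma}

\begin{proof}
  The Segal square $U\sq{c\,\un x y\ov J}$ says that $\varepsilon$ is
  cartesian on $y\to yJ$. Since $\varepsilon\gamma=\id$, so is $\gamma$
  (Fact~\ref{fact:prism}(b)). If we identify $cJ$ with $T=xJ$, then $\gamma$
  becomes the map $U(T)\to U(cT)$ induced by sending $c$ to the bottom of $T$.
  This is natural in $T\in\Db$, so $\gamma$ is cartesian by
  Lemma~\ref{lem:retract}. In particular it induces an equivalence
  $U(cJ)\to U(c)\times_{U(cx)}U(cxJ)$. The composite in the statement is a
  retraction of this equivalence.
\end{proof}

\section{Abacus bicomodule configurations}\label{sec:abacus}

We recall the definitions from~\cite{Carlier1,KM}, and determine when a total
decalage is a bicomodule configuration.

\subsection{The category \texorpdfstring{$\DD$}{D} and its presheaves}

The objects of $\DD$ are the pairs $(I|J)$ with $IJ$ nonempty. The elements of
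$I$ are called \emph{black} and those of $J$ \emph{white}. An arrow
$(I|J)\to(I'|J')$ is a monotone map $IJ\to I'J'$ that carries $I$ into $I'$.
The arrows $(I|J)\to(I|J')$ induced by maps $J\to J'$ are called
\emph{horizontal}. The full subcategory of objects with $I\ne\emptyset$ is
denoted $\DD_{i\ge0}$.

For $B\in\PrSh(\DD)$ put $B_{i,j}=B([i]\,|\,[j])$, where $[-1]=\emptyset$. The
\emph{bulk} of $B$ is the bisimplicial space $(B_{i,j})_{i,j\ge0}$, with rows
$B_{i,\bullet}$ and columns $B_{\bullet,j}$. The \emph{augmentation column} is
$X=B(-|\emptyset)$ and the \emph{augmentation row} is $Y=B(\emptyset|-)$. The
identity of $IcJ$ is an arrow $(I|cJ)\to(Ic|J)$, and it induces the
\emph{abacus map}
\[
  f:B(Ic|J)\longrightarrow B(I|cJ).
\]

\begin{definition}
  A bisimplicial space $B$ is \emph{upper stable}, respectively \emph{lower
  stable}, if the squares
  \[
    B\sq{\un K I\,|\,\ov L J},\qquad\text{respectively}\qquad
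    B\sq{I\un K\,|\,J\ov L},
  \]
  are pullbacks whenever $I$ and $J$ are nonempty. (By pasting, it is
  equivalent to ask this for singletons $K$ and $L$, as in~\cite{KM}.) It is
  \emph{stable} if both conditions hold, and \emph{double Segal} if all its
  rows and columns are Segal. For presheaves on larger categories, these terms
  refer to the bulk.
\end{definition}

\begin{definition}
  A $\DD$-presheaf $B$ is an \emph{abacus bicomodule configuration} if it is
  stable and double Segal, $X$ and $Y$ are $2$-Segal, and the augmentation
  maps $B_{\bullet,0}\to X$ and $B_{0,\bullet}\to Y$ are culf.

  A $\DD$-presheaf satisfies \emph{Condition $(\star)$} if the simplicial map
  $f:B(Ic|-)\to B(I|c\,-)$ is cartesian for every $I$, including
  $I=\emptyset$. These presheaves form $\PrSh^\star(\DD)$. We write
  $\ABC^\star$ for the abacus bicomodule configurations satisfying $(\star)$,
  and $\ABC^\simeq$ for those whose abacus maps are all invertible.
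\end{definition}

By Fact~\ref{fact:culf}, $B$ is an abacus bicomodule configuration exactly
when $X$ and $Y$ are $2$-Segal and the following squares are pullbacks, for
$I$ and $J$ nonempty:
\begin{align}
  &B\sq{\un K I\,|\,\ov L J},\quad B\sq{I\un K\,|\,J\ov L}
    &&\text{(stability)},\label{ax:stable}\\
  &B\sq{a\un K b\,|\,\ov c},\quad B\sq{\un c\,|\,a\ov L b}
    &&\text{(culf augmentations)},\label{ax:culf}\\
  &B\sq{I\,|\,\un K a\ov L}&&\text{(Segal rows)},\label{ax:rows}\\
  &B\sq{\un K a\ov L\,|\,J}&&\text{(Segal columns)}.\label{ax:cols}
\end{align}

\subsection{The total decalage}

Let $\rr:\DD\to\Delta$ forget the colors, so that $\rr(I|J)=IJ$. The
\emph{total decalage} of a simplicial space $Y$ is $\rr^*Y$. Its abacus maps
are identities.

\begin{prop}\label{prop:tot}
  If $Y$ is $2$-Segal, then $\rr^*Y$ is an abacus bicomodule configuration.
  Conversely, if $\rr^*Y$ is stable, then $Y$ is $2$-Segal.
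\end{prop}

\begin{proof}
  Both augmentations of $\rr^*Y$ are $Y$. In each of the squares
  \eqref{ax:stable}--\eqref{ax:cols}, two undeleted elements enclose one of
  the deleted sets and leave the other outside. In~\eqref{ax:stable} take an
  element of $I$ and an element of $J$; in~\eqref{ax:culf} take $a$ and $b$;
  in~\eqref{ax:rows} and~\eqref{ax:cols} take $a$ and an element of $I$ or
  $J$, respectively. If $Y$ is $2$-Segal, these squares are therefore
  pullbacks by Fact~\ref{fact:cut}. Conversely, when $I$ and $J$ are
  singletons, the squares~\eqref{ax:stable} are the $2$-Segal squares of
  Definition~\ref{def:segal}.
\end{proof}

\section{Simplicial maps vs.\ \texorpdfstring{$\DD$}{D}-presheaves}
\label{sec:maps}

In this section we prove parts (1)--(3). Let $\ww:\Delta\to\DD$ be given by
$\ww(J)=(\emptyset|J)$, so that $\rr\ww=\id$ and $\ww^*B$ is the augmentation
row $Y$ of $B$. The arrows $(\emptyset|IJ)\to(I|J)$ form a natural
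transformation $\ww\rr\to\id$. It induces a map, natural in $B$,
\[
  \phi:B\longrightarrow\rr^*Y,\qquad \phi_{I|J}:B(I|J)\to Y(IJ),
\]
whose components satisfy
\begin{equation}\label{eq:phi}
  \phi_{\emptyset|J}=\id,\qquad \phi_{Ic|J}=\phi_{I|cJ}\circ f .
\end{equation}

\subsection{Cartesian abacus maps}

Let $\qq:\Delta\times[1]\to\DD$ be the inclusion of the full subcategory of
objects of a single color, with $0$ for white and $1$ for black. Then $\qq^*B$
is the simplicial map $X\to Y$ with components $\phi_{I|\emptyset}$.

The functor $\qq^*$ sends the presheaf represented by $(I|J)$ to the inclusion
$\Delta^I\to\Delta^{IJ}$. Its right adjoint is therefore given on a simplicial
map $F:X\to Y$ by
\begin{equation}\label{eq:q}
  (\qq_*F)(I|J)\simeq X(I)\times_{Y(I)}Y(IJ)\quad(I\neq\emptyset),
  \qquad (\qq_*F)(\emptyset|J)\simeq Y(J).
\end{equation}

\begin{theorem}\label{thm:one}
  For a $\DD$-presheaf $B$ the following are equivalent:
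  \begin{enumerate}
  \item[\textup{(a)}] the unit $B\to\qq_*\qq^*B$ is invertible;
  \item[\textup{(b)}] $\phi$ is cartesian on all horizontal arrows;
  \item[\textup{(c)}] $B$ satisfies $(\star)$.
  \end{enumerate}
  Hence $\qq_*:\PrSh(\Delta\times[1])\to\PrSh^\star(\DD)$ is an equivalence.
\end{theorem}

\begin{proof}
  By~\eqref{eq:q}, condition (a) says that $\phi$ is cartesian on the
  horizontal arrows $(I|\emptyset)\to(I|J)$. This is equivalent to (b) by
  Fact~\ref{fact:prism}(a). Condition (b) implies (c) by~\eqref{eq:phi} and
  Fact~\ref{fact:prism}(b).

  Assume (c). For fixed $I$, the map $f:B(Ic|J)\to B(I|cJ)$ is natural in
  $cJ\in\Db$. By Lemma~\ref{lem:retract} it is thus cartesian on all maps
  $J\to J'$, even when $J$ is empty. Now (b) follows from~\eqref{eq:phi} by
  induction on the number of black elements.

  Finally, $\qq_*$ is fully faithful because $\qq$ is, and its essential image
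  is described by (a).
\end{proof}

\subsection{The bicomodule axioms}

Let $\upSeg$ consist of the relatively upper $2$-Segal maps between $2$-Segal
spaces.

\begin{theorem}\label{thm:two}
  A simplicial map $F:X\to Y$ lies in $\upSeg$ if and only if $B=\qq_*F$ is an
  abacus bicomodule configuration. Hence $\qq_*:\upSeg\to\ABC^\star$ is an
  equivalence.
\end{theorem}

\begin{proof}
  By~\eqref{eq:q}, the augmentations of $B$ are $X$ and $Y$, and its zeroth
  column is $X\times_Y\Dec_\top Y$. This proves the ``if'' part.

  Conversely, let $F$ lie in $\upSeg$. In the squares
  \eqref{ax:stable}--\eqref{ax:rows} the overlined letters are white, so
  $\phi$ is cartesian on two opposite sides by Theorem~\ref{thm:one}. These
  squares are pullbacks for $\rr^*Y$ by Proposition~\ref{prop:tot}, and hence
  for $B$ by Fact~\ref{fact:prism}(c). It remains to treat~\eqref{ax:cols}.
  The zeroth column $B(-|b)$ is Segal by hypothesis. By upper stability, the
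  map $B(-|Jb)\to B(-|b)$ is cartesian on the two sides of the Segal square
  $\sq{\un K a\ov L}$ that delete $K$. So $B(-|Jb)$ is Segal, again by
  Fact~\ref{fact:prism}(c).
\end{proof}

\subsection{Invertible abacus maps}

\begin{theorem}\label{thm:three}
  The functor $Y\mapsto\qq_*(\id_Y)$ is naturally equivalent to $\rr^*$, and
  it restricts to an equivalence $\twoSeg\to\ABC^\simeq$.
\end{theorem}

\begin{proof}
  The presheaf $\rr^*Y$ satisfies $(\star)$ and $\qq^*\rr^*Y=\id_Y$, so the
  first claim follows from Theorem~\ref{thm:one}. We have $\ww^*\rr^*=\id$,
  and by~\eqref{eq:phi} the map $\phi:B\to\rr^*\ww^*B$ is invertible whenever
  the abacus maps of $B$ are. Thus $\rr^*$ and $\ww^*$ are inverse
  equivalences between simplicial spaces and $\DD$-presheaves with invertible
  abacus maps. Now apply Proposition~\ref{prop:tot}.
\end{proof}

\section{\texorpdfstring{$\Sigma$}{Sigma}-presheaves, pointed rectangles, and
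the BOORS equivalence}\label{sec:sigma}

In this section we prove parts (4) and (5). We first extend the pointing
axioms to all rectangles, and then compute the relevant Kan extensions in
terms of rectangles.

\subsection{From the pointing axioms to pointed rectangles}

The category $\Sigma$ is $\Delta\times\Delta$ with a terminal object $[-1]$
freely adjoined. A $\Sigma$-presheaf $A$ is thus a bisimplicial space with a
map $A_{-1}\to A_{0,0}$. The functor $\jj:\Sigma\to\DD$ sends $(I,J)$ to
$(I|J)$, and sends $[-1]$ to the terminal object $(c|\emptyset)$. We write
$\jj_0:\Sigma\to\DD_{i\ge0}$ for the same functor with smaller codomain, and
put $\pp=\rr\jj:\Sigma\to\Delta$.

For $A\in\PrSh(\Sigma)$ and $i,j\ge0$, define the space of \emph{pointed
rectangles}
\[
  P_{i,j}=A_{i,j}\times_{A_{0,0}}A_{-1},
\]
where $A_{i,j}\to A_{0,0}$ keeps the last black element and the first white
element. Projecting to the first factor and then deleting the first white
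element, respectively the last black element, gives maps
\[
  h:P_{i,j+1}\longrightarrow A_{i,j},\qquad\qquad
  v:P_{i+1,j}\longrightarrow A_{i,j}\qquad\qquad(i,j\ge0).
\]

\begin{definition}
  The presheaf $A$ satisfies the \emph{horizontal pointing axiom} if
  $h:P_{0,j+1}\to A_{0,j}$ is invertible for all $j\ge0$. It satisfies the
  \emph{vertical pointing axiom} if $v:P_{i+1,0}\to A_{i,0}$ is invertible for
  all $i\ge0$. (This is \cite[5.2.1]{KM}, written out degree by degree.) The
  stable double Segal presheaves satisfying both axioms form $\BOORS$.
\end{definition}

Reversing all linear orders and exchanging the two colors is an automorphism
of $\Sigma$, which corresponds under $\pp$ to order reversal on $\Delta$. It
exchanges $h$ with $v$, and upper with lower stability. We refer to this as
duality.

\begin{lemma}\label{lem:hv}
  If $A$ is upper stable and satisfies the horizontal pointing axiom, then all
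  the maps $h$ are invertible. If $A$ is lower stable and satisfies the
  vertical pointing axiom, then all the maps $v$ are invertible.
\end{lemma}

\begin{proof}
  Keeping only the last black element gives the vertical maps in
  \[
    \begin{tikzcd}
      P_{i,j+1}\ar[r]\ar[d] & A_{i,j+1}\ar[r]\ar[d] & A_{i,j}\ar[d]\\
      P_{0,j+1}\ar[r] & A_{0,j+1}\ar[r] & A_{0,j},
    \end{tikzcd}
  \]
  where both rows compose to $h$. The left square is a pullback by the
  definition of $P$, and the right square by upper stability. The bottom
  composite is invertible, hence so is the top one. The second claim is dual.
\end{proof}

\subsection{The staircase as a union of rectangles}

Fix $n\ge0$. The \emph{staircase} $\pp^*\Delta^n$ is a presheaf of sets. Its
elements of bidegree $(i,j)$ are the sequences
\[
  x_0\le\dots\le x_i\le y_0\le\dots\le y_j\qquad\text{in }[n].
\]
Its elements of degree $-1$, which we call \emph{points}, are the elements
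$k\in[n]$, and the pointing sends $k$ to the sequence $k\le k$. Define
subpresheaves as follows:
\[
  \begin{array}{llll}
    W_k: & \text{sequences with } x_i\le k,
         & \text{points } 0,\dots,k & (0\le k\le n);\\[2pt]
    R_k: & \text{sequences with } x_i\le k\le y_0,
         & \text{the point } k & (0\le k\le n);\\[2pt]
    Q_k: & \text{sequences with } x_i\le k<y_0,
         & \text{no points} & (0\le k<n).
  \end{array}
\]
Then $W_n$ is the whole staircase, and $W_k$ is the restriction along $\jj_0$
of the presheaf represented by $(0,\dots,k\,|\,k+1,\dots,n)$. By adjunction,
\begin{equation}\label{eq:kan}
  (\pp_*A)_n\simeq\Map(W_n,A),\qquad
  (\jj_{0*}A)_{k,\,n-k-1}\simeq\Map(W_k,A).
\end{equation}
The picture shows the case $n=4$, with $x$ indexing rows and $y$ indexing
columns. The points are drawn as stars, and $Q_1=R_1\cap R_2$ is shaded.
\begin{center}
  \begin{tikzpicture}[scale=0.7]
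    \fill[black!15] (1.7,0.3) rectangle (4.3,-1.3);
    \draw (0.7,0.3) rectangle (4.3,-1.3);
    \draw[dashed] (1.7,0.45) rectangle (4.45,-2.3);
    \foreach \x/\y in {0/1,0/2,0/3,0/4,1/2,1/3,1/4,2/3,2/4,3/4}
      {\fill (\y,-\x) circle[radius=0.07];}
    \foreach \x in {0,...,4} {\node at (\x,-\x) {$*$};}
    \node at (0.2,-1.1) {$R_1$};
    \node at (5,-2) {$R_2$};
  \end{tikzpicture}
\end{center}

\begin{lemma}\label{lem:zigzag}
  For every $\Sigma$-presheaf $A$ and $0\le k\le n$, restriction to
  $R_0,Q_0,R_1,\dots,Q_{k-1},R_k$ exhibits $\Map(W_k,A)$ as the limit of
  \[
    P_{0,n}\xrightarrow{h}A_{0,n-1}\xleftarrow{v}P_{1,n-1}\xrightarrow{h}
    \cdots\xrightarrow{h}A_{k-1,n-k}\xleftarrow{v}P_{k,n-k}.
  \]
\end{lemma}

\begin{proof}
  Write $\Sigma[i,j]$ and $\Sigma[-1]$ for the representable presheaves. In
  $Q_k$ and in $R_k$, the $x$'s and the $y$'s vary independently in two
  intervals. Hence
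  \[
    Q_k\cong\Sigma[k,n-k-1],\qquad
    R_k\cong\Sigma[k,n-k]\sqcup_{\Sigma[0,0]}\Sigma[-1],
  \]
  where the point is attached at the corner $x=y=k$. From the defining
  inequalities we also have
  \[
    W_0=R_0,\qquad W_k=W_{k-1}\cup R_k,\qquad W_{k-1}\cap R_k=Q_{k-1}
    \qquad(k\ge1),
  \]
  so that $W_k=W_{k-1}\sqcup_{Q_{k-1}}R_k$. Both pushouts are taken along
  monomorphisms, so they are also pushouts of presheaves of spaces. Mapping
  into $A$ gives $\Map(Q_k,A)\simeq A_{k,n-k-1}$, then
  $\Map(R_k,A)\simeq P_{k,n-k}$, and finally
  \begin{equation}\label{eq:step}
    \Map(W_k,A)\simeq\Map(W_{k-1},A)\times_{A_{k-1,n-k}}P_{k,n-k}.
  \end{equation}
  The inclusion $Q_{k-1}\subset R_{k-1}$ omits the smallest value of $y$, so
  it induces $h$. The inclusion $Q_{k-1}\subset R_k$ omits the largest value
  of $x$, so it induces $v$. The lemma follows by induction on $k$.
\end{proof}

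\begin{prop}\label{prop:counit}
  Let $A$ be a $\Sigma$-presheaf.
  \begin{enumerate}
  \item[\textup{(a)}] If $A$ is stable and satisfies both pointing axioms,
    then the counit $\pp^*\pp_*A\to A$ is invertible.
  \item[\textup{(b)}] If $A$ is upper stable and satisfies the horizontal
    pointing axiom, then the counit $\jj_0^*\jj_{0*}A\to A$ is invertible.
  \end{enumerate}
\end{prop}

\begin{proof}
  Both counits are invertible at $[-1]$, since $W_0=\Sigma[-1]$ when $n=0$. In
  bidegree $(i,j)$, put $n=i+1+j$. Under~\eqref{eq:kan}, both counits evaluate
  at the identity of $[n]$, that is, at the sequence with $x=(0,\dots,i)$ and
  $y=(i+1,\dots,n)$. This sequence is the generator of $Q_i$. So the counit in
  (a) is restriction along $Q_i\subset W_n$, and the counit in (b) is
  restriction along $Q_i\subset W_i$.

  (a) By Lemmas~\ref{lem:hv} and~\ref{lem:zigzag}, $\Map(W_n,A)$ is the limit
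  of a zigzag of equivalences. Its projection to the term $A_{i,j}$ is
  therefore an equivalence.

  (b) By Lemma~\ref{lem:hv}, all the maps $h$ are invertible. We show by
  induction on $k<n$ that restriction along $Q_k\subset W_k$, which is the
  composite
  \[
    \Map(W_k,A)\longrightarrow P_{k,n-k}\xrightarrow{\ h\ }A_{k,n-k-1},
  \]
  is invertible. For $k=0$ the first arrow is invertible because $W_0=R_0$.
  For $k>0$ it is, by~\eqref{eq:step}, a base change of the composite for
  $k-1$.
\end{proof}

\subsection{The equivalences}

\begin{theorem}[BOORS~\cite{BOORS2}]\label{thm:boors}
  The functor $\pp^*:\twoSeg\to\BOORS$ is an equivalence, with inverse
  $\pp_*$.
\end{theorem}

\begin{proof}
  The functor $\pp^*$ is conservative, since $\pp$ is essentially surjective.
  By Proposition~\ref{prop:counit}(a) and Fact~\ref{fact:adj}, it suffices to
  show that $\pp^*Y$ lies in $\BOORS$ exactly when $Y$ is $2$-Segal.

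  The presheaves $\pp^*Y$ and $\rr^*Y$ have the same bulk. So by
  Proposition~\ref{prop:tot}, if $\pp^*Y$ is stable then $Y$ is $2$-Segal, and
  if $Y$ is $2$-Segal then $\pp^*Y$ is stable and double Segal. In the latter
  case the horizontal pointing axiom is Lemma~\ref{lem:unital}, applied to the
  restriction of $Y$ to $\Db$. The vertical pointing axiom follows by duality.
\end{proof}

\begin{cor}\label{cor:four}
  The functor $\jj^*$ restricts to an equivalence $\ABC^\simeq\to\BOORS$, with
  inverse $\rr^*\pp_*$.
\end{cor}

\begin{proof}
  We have $\jj^*\rr^*=\pp^*$. The functors $\rr^*:\twoSeg\to\ABC^\simeq$ and
  $\pp^*:\twoSeg\to\BOORS$ are equivalences by Theorems~\ref{thm:three}
  and~\ref{thm:boors}.
\end{proof}

\begin{theorem}\label{thm:five}
  The functor $\jj_0^*$ is an equivalence from the upper stable
  $\DD_{i\ge0}$-presheaves with Segal rows to the upper stable
  $\Sigma$-presheaves with Segal rows that satisfy the horizontal pointing
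  axiom. Its inverse is $\jj_{0*}$.
\end{theorem}

\begin{proof}
  Each object $(I|\emptyset)$ is a retract of $(I|b)$, by sending $b$ to the
  last element of $I$. So $\jj_0^*$ is conservative. Upper stability and the
  Segal condition on rows hold for $B$ if and only if they hold for
  $\jj_0^*B$, since they concern only the bulk. If $B$ has Segal rows, then
  $\jj_0^*B$ satisfies the horizontal pointing axiom, by
  Lemma~\ref{lem:unital} applied to the $\Db$-presheaf $cJ\mapsto B(c|J)$.
  Thus the first category in the statement is the preimage of the second. We
  conclude by Proposition~\ref{prop:counit}(b) and Fact~\ref{fact:adj}.
\end{proof}

Parts (1)--(5) of the Main Theorem are \ref{thm:one}, \ref{thm:two},
\ref{thm:three}, \ref{cor:four}, and \ref{thm:five}, so its proof is complete.
We end with two consequences of the method.

\begin{cor}
  A stable $\Sigma$-presheaf that satisfies both pointing axioms is double
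  Segal.
\end{cor}

\begin{proof}
  By Proposition~\ref{prop:counit}(a) it has the form $\pp^*Y$. By
  Proposition~\ref{prop:tot}, stability implies that $Y$ is $2$-Segal, and
  hence that $\pp^*Y$ is double Segal.
\end{proof}

Here stability and the pointing axioms are imposed in all degrees, as
in~\cite{KM}. The corollary makes no claim about their lowest-degree versions,
which are the ones used in~\cite{Rovelli}.

\begin{remark}
  The Main Theorem holds for presheaves with values in any $\infty$-category
  $\mathcal E$ with pullbacks. Indeed, we may assume that $\mathcal E$ is
  small, by enlarging the universe. Applying
  $\operatorname{Fun}(\mathcal E^{\mathrm{op}},-)$ to the equivalences gives
  the theorem with values in $\PrSh(\mathcal E)$, since all the conditions are
  checked pointwise. The Yoneda embedding is fully faithful, and preserves and
  reflects pullbacks. By~\eqref{eq:q} and Lemma~\ref{lem:zigzag}, the functors
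  $\qq_*$, $\pp_*$, and $\jj_{0*}$ are computed by iterated pullbacks. Like
  the restriction functors, they therefore preserve diagrams with values in
  $\mathcal E$.
\end{remark}

\appendix

\section{Pullback cheat sheet}

The facts below are well known. Fact~\ref{fact:cut} is a form of the path
space criterion of~\cite{DK,GKT}.

\begin{fact}\label{fact:prism}
  Let $\phi:U\to V$ and $\psi:V\to V'$ be maps of presheaves on $\mathcal C$.
  \begin{enumerate}
  \item[\textup{(a)}] If $\phi$ is cartesian on $\alpha:S\to S'$, then it is
    cartesian on $\beta:S'\to S''$ if and only if it is cartesian on
    $\beta\alpha$.
  \item[\textup{(b)}] If $\psi$ is cartesian on $\alpha$, then $\phi$ is
    cartesian on $\alpha$ if and only if $\psi\phi$ is.
  \item[\textup{(c)}] If $\phi$ is cartesian on two opposite sides of a
    commutative square in $\mathcal C$, and $V$ sends the square to a
    pullback, then so does $U$.
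  \item[\textup{(d)}] If $\phi$ is cartesian on an arrow, then it is cartesian
    on every retract of that arrow.
  \end{enumerate}
\end{fact}

\begin{proof}
  Parts (a) and (b) are the pasting law for pullbacks. For (c), view the
  square as a morphism $\alpha\to\alpha'$ between the two given sides. In the
  arrow category of spaces, the morphisms $U(\alpha')\to V(\alpha')$,
  $V(\alpha')\to V(\alpha)$, and $U(\alpha)\to V(\alpha)$ are pullback
  squares. By the pasting law, so is $U(\alpha')\to U(\alpha)$. Part (d) holds
  because a retract of a pullback square is a pullback.
\end{proof}

\begin{fact}\label{fact:cut}
  Let $Y$ be $2$-Segal. A deletion square of $Y$ is a pullback if there are
  undeleted elements $a<b$ such that one deleted set lies inside the interval
  from $a$ to $b$ and the other lies outside it.
\end{fact}

\begin{proof}
  Write the linear order as $KaLbM$, and let $s$ be the first element of $Ka$.
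  Since $\Dec_\bot Y$ is Segal, both $Y(KaLbM)\to Y(KaLb)$ and
  $Y(KabM)\to Y(Kab)$ are base changes of $Y(sbM)\to Y(sb)$. So
  $Y\sq{Ka\ov L b\un M}$ is a pullback. Pasting it with the pullback
  $Y\sq{\un K a\ov L b}$ gives
  \[
    Y(KaLbM)\simeq Y(KabM)\times_{Y(ab)}Y(aLb),
  \]
  naturally in $K$, $L$, and $M$. One of the two deletions acts only on the
  first factor, and the other only on the second, so they form a pullback.
\end{proof}

\begin{fact}\label{fact:culf}
  A simplicial map is culf if and only if it is cartesian on all the
  inclusions $ab\to aLb$.
\end{fact}

\begin{proof}
  The condition is necessary by definition. Suppose that it holds. The
  codegeneracy $s^0:[2]\to[1]$ is a retraction of $d^1:[1]\to[2]$, so the map
  is cartesian on $s^0$ by Fact~\ref{fact:prism}(a). The arrow $[1]\to[0]$ is
  a retract of $s^0$, via the inclusions $d^2,d^1$ and the retractions
  $s^1,s^0$, so the map is cartesian on it too. It is thus cartesian on the
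  endpoint-preserving arrow $[1]\to[n]$ for every $n\ge0$, and hence culf by
  Fact~\ref{fact:prism}(a).
\end{proof}

\begin{fact}\label{fact:adj}
  Let $L\dashv R$ be an adjunction with $L$ conservative. Let $\mathcal A$ be
  a full subcategory of the codomain of $L$, closed under equivalences, on
  which the counit is invertible. Then $L$ and $R$ restrict to inverse
  equivalences between $L^{-1}(\mathcal A)$ and $\mathcal A$.
\end{fact}

\begin{proof}
  For $A\in\mathcal A$ we have $LRA\simeq A$, so $RA\in L^{-1}(\mathcal A)$.
  For $Z\in L^{-1}(\mathcal A)$, the triangle identity
  $\varepsilon_{LZ}\circ L\eta_Z\simeq\id$ shows that $L\eta_Z$ is invertible.
  Hence so is the unit $\eta_Z$.
\end{proof}

\end{document}
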